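\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{pattern_theorem}{Pattern Theorem}
\newtheorem*{finiteness_theorem}{Finiteness Theorem}
\newtheorem*{polygon_theorem}{Polygon Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{subsection}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}
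\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Finiteness and Rigidity for Planar Reptiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\em $k$-reptile} is a plane figure that can be cut into $k$ congruent pieces
similar to itself. Two pieces of the iterated dissection {\em interlock} if they
share an arc which is not straight. We show that for each $k$, the $k$-reptiles
homeomorphic to a disk have only finitely many interlocking patterns. Up to affine
maps, only finitely many of these reptiles have no line segment in their boundary,
and those are defined over the algebraic numbers. The polygonal ones have a bounded
number of sides and form finitely many connected families. The Hausdorff dimension
of the boundary takes finitely many values.

Nothing is assumed about the angles between the pieces. The theorems on patterns,
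finiteness and polygons hold more generally for planar substitution tilings by disks
with a given primitive substitution matrix.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A {\em $k$-reptile} is a compact set $T\subset \C$ with nonempty interior which is
the union of $k\ge 2$ congruent pieces $f_1T,\dots,f_kT$ with disjoint interiors,
where the $f_a$ are similarities. The name is due to Golomb \cite{Golomb}. Every
triangle is a $4$-reptile, and the twindragon is a $2$-reptile with fractal boundary.
A reptile is {\em disk-like} if it is homeomorphic to a closed disk.

Reptiles are the non-overlapping iterated function systems of full dimension, and
they are analogous to lattices in Lie groups. In most simple Lie groups, lattices
are rigid, are defined over number fields, and are finite in number once the covolume
is bounded \cite{Wang}. One would like to know whether the classification of
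$k$-reptiles is a finite problem in the same sense. Some topological hypothesis is
needed, since every complete system of residues modulo a suitable quadratic integer
gives a reptile \cite{Bandt}, usually a disconnected one.

In 1994 Bandt--Gelbrich \cite{Bandt_Gelbrich} proved finiteness for disk-like tiles
whose pieces are related by a lattice of translations, and Gelbrich \cite{Gelbrich}
extended this to crystallographic groups. In these theorems a discrete group is
given in advance. In general there is no such group. The pinwheel triangle
\cite{Radin} appears in its iterated dissection in infinitely many orientations, and
Bandt--Mekhontsev--Tetenov \cite{BMT} showed that the same is true of a disk-like
$5$-reptile with fractal boundary. For $k=2$, Ngai--Sirvent--Veerman--Wang
\cite{NSVW} classified the orientation-preserving examples with rational angles, and
conjectured that irrational angles do not occur. Calegari--Walker
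\cite{Calegari_Walker}, Appendix~A, verified this by computer for the similarity
pairs $z \to sz\pm 1$, and proposed extending the computation to a second parameter.

\medskip

In this paper we prove finiteness for every $k$, with no hypothesis on the
similarities. Our starting point is the method of the main part of
\cite{Calegari_Walker}, which studies a planar attractor through the piecewise
continuous expanding map induced on its boundary circle.

\subsection{Boundary Dynamics and the Interlocking Pattern}

Suppose $T$ is disk-like. The circle $\partial T$ is divided into finitely many arcs,
each lying in one piece $f_aT$, and on such an arc $f_a^{-1}$ is an expanding map
back into $\partial T$. The number of arcs is bounded in terms of $k$. A map of this
kind has kneading invariants, and these can take uncountably many values, as they do
for the attractors of \cite{Calegari_Walker}. What is special about a tile is that
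every arc of its boundary is also an arc of the boundary of its neighbors. We use
these extra congruences to constrain the dynamics.

For a word $w=a_1\cdots a_m$ write $f_w=f_{a_1}\cdots f_{a_m}$. Two tiles $f_uT$ and
$f_vT$ with disjoint interiors {\em interlock} if they share an arc which is not a
line segment. The {\em interlocking pattern} is the set of all such pairs of words
$(u,v)$, of all lengths. Straight contacts have to be left out, because tiles can
slide along them; see Example~\ref{example:sheared}.

\subsection{Statement of Main Theorems}

We state the results here for reptiles. They are proved for {\em dissection systems}
(Definition~\ref{definition:system}), which may have several prototiles and pieces of
unequal sizes. The first result is Theorem~\ref{theorem:patterns} together with
Corollary~\ref{corollary:dimension}.

\begin{pattern_theorem}
For each $k$, the disk-like $k$-reptiles have only finitely many interlocking
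patterns. The Hausdorff dimensions of their boundaries form a finite set.
\end{pattern_theorem}

Call a disk {\em fractal} if its boundary contains no line segment. We show that a
fractal reptile is determined by its pattern up to an affine map. This gives the
second result, whose general form is Theorem~\ref{theorem:finiteness}.

\begin{finiteness_theorem}
For each $k$ there are only finitely many fractal disk-like $k$-reptiles, up to
affine maps. Each is affinely equivalent to one whose similarities have algebraic
coefficients.
\end{finiteness_theorem}

Polygonal reptiles can vary continuously, but there is a corresponding statement for
them, Theorem~\ref{theorem:polygons}.

\begin{polygon_theorem}
For each $k$ there is a bound on the number of sides of a simple polygon which is a
$k$-reptile. These polygons form finitely many connected semialgebraic families.
\end{polygon_theorem}

The proofs are by contradiction and give no explicit bounds. In particular they do not
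settle the conjecture of \cite{NSVW}, which asks for a specific list and also covers
tiles that are not disks.

\medskip

The main difficulty is a lack of compactness. A sequence of $k$-reptiles might become
thin, or pinched, or have features at several widely separated scales. We therefore
never pass to a limit tile. In \S~\ref{section:locking} we show that two tiles which
share a suitable arc contain subtiles in one of finitely many relative positions. Each
such coincidence is an algebraic identity. By the Hilbert basis theorem, the infinitely
many identities that hold in the limit all hold at once for actual members of the
sequence. In \S~\ref{section:sides} and \S~\ref{section:wild} we apply this one scale
at a time until the whole boundary is accounted for. Rigidity is proved in
\S~\ref{section:rigidity}.

Several ingredients have precedents. Kenyon \cite{Kenyon_rigidity} showed that a planar
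tiling by a {\em fixed} finite set of shapes can be perturbed only by sliding along
lines or circles; our shapes vary, and we need uniformity. Relative positions are the
neighbor maps of Bandt--Graf \cite{Bandt_Graf}. Lemma~\ref{lemma:slides} is a geometric
relative of the Fine--Wilf theorem \cite{Fine_Wilf}, and similar straightening
arguments appear in Bandt--Rao \cite{Bandt_Rao}. Lemma~\ref{lemma:growth} is modeled on
the theory of piecewise monotone maps \cite{Hofbauer}. The Hilbert basis theorem is
used as in the proofs of Ehrenfeucht's conjecture on word equations
\cite{Albert_Lawrence,Guba}. Finally, the idea of showing that an equivariant map is
affine by differentiating it comes from Thurston \cite{Thurston}. He and Kenyon
\cite{Kenyon_similarity} proved that expansion factors are algebraic for tilings with
finitely many local configurations.

\section{Definitions}

A {\em disk} is a subset of $\C$ homeomorphic to the closed unit disk. Arcs and
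segments are nondegenerate, and similarities may reverse orientation.

\begin{definition}[Dissection system]\label{definition:system}
A {\em dissection system} $\cT$ consists of a finite strongly connected directed graph,
a disk $T_i$ (a {\em prototile}) for each node $i$, and a contracting similarity $f_a$
for each arrow $a$, such that
$$T_i=\bigcup_{a:i\to j} f_aT_j$$
and the sets in this union have disjoint interiors. It has {\em complexity at most $K$}
if there are at most $K$ arrows and all ratios lie in $[1/K,1-1/K]$. It is
{\em fractal} if no $\partial T_i$ contains a segment.

Two systems on the same graph are {\em equivalent} if there are invertible real affine
maps $h_i$ with $h_if_a=f'_ah_j$ for every arrow $a:i\to j$.
\end{definition}

We always take $K\ge 4$. A disk-like $k$-reptile is a system with one node and
complexity at most $\max(k,4)$. A substitution on disks whose expansion is a similarity
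and whose matrix $M$ is primitive is a system of complexity bounded in terms of $M$,
since the Perron eigenvalue of $M$ determines the ratio.

\begin{example}[Sheared squares]\label{example:sheared}
This example is due to Kenyon \cite{Kenyon_replicating}. Let $c_0=c_2=0$ and
$c_1=c\in(0,1)$. The nine maps $z\to (z+p+iq+c_q)/3$ with $p,q\in\{0,1,2\}$ generate a
disk-like $9$-reptile. The segments in its boundary are horizontal, and the two greatest
lengths of maximal segments are $1$ and $c/3$. So different values of $c$ give affinely
inequivalent tiles, and the word `fractal' cannot be removed from the Finiteness Theorem.
\end{example}

\subsection{Words and scales}

A {\em word} is a finite directed path $w$, possibly empty. It determines a similarity
$f_w$ of ratio $r_w$. If $w$ runs from $i$ to $j$ then $f_wT_j\subset T_i$ is a
{\em tile} of {\em type} $j$. We use the same letter for a word and its tile, so that
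$Pu$ is a subtile of $P$. Two tiles in $T_i$ are {\em independent} if neither word is a
prefix of the other. The {\em interlocking pattern} is the set of independent pairs that
share an arc which is not a segment. An {\em address} is an infinite path $\ba$, and
$\pi(\ba)$ denotes the point common to its prefixes.

Scale the system so that the largest prototile has diameter $1$, and put
$$\kappa:=K^{-K-1},\qquad \sigma:=\kappa/K.$$
Each prototile contains tiles of every type with ratio at least $K^{-K}$. So its diameter
is at least $K^{-K}$, and the areas of any two prototiles agree to within a factor
$K^{2K}$. For $0<t\le\kappa$ let $\cD_t$ be the dissection of each prototile by the
minimal words with $r_w\le t$. It has at least two tiles in each prototile, and
$$t/K<r_P\le t \quad\text{and}\quad \kappa t\le \diam P\le t \qquad (P\in\cD_t).$$

For a single system, each $P\in\cD_t$ contains a round disk of radius proportional to
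$t$. It follows that $\partial T_i$ has no density points and so has zero area, and that
the number of tiles of $\cD_t$ meeting a ball of radius $t$ is bounded. We do not assume
that this bound is uniform over systems.

\subsection{Planar maps}

Suppose $T_i$ is cut into $M\ge 2$ tiles. The {\em faces} are these tiles together with
the closure of the exterior of $T_i$ in the sphere. A {\em vertex} is a point lying in
at least three faces.

\begin{lemma}[Planar map]\label{lemma:planar}
There are finitely many vertices. They cut the boundaries of the faces into at most
$3M-3$ arcs, called {\em edges}, each contained in exactly two faces. An arc common to
two faces has no vertex in its interior.
\end{lemma}
\begin{proof}
Three faces with three common points would give an embedding of $K_{3,3}$ in the sphere,
so there are finitely many vertices. Any other boundary point of a face lies in exactly
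one other face, which is locally constant. A face with fewer than two vertices would
share its whole boundary with a second face, leaving no room for a third. Thus the
boundaries form a finite graph. Since the faces are disks, the sectors at a vertex belong
to distinct faces, and there are at least three of them. This gives the last assertion,
and Euler's formula gives the count.
\end{proof}

In particular, more than half of the tiles have fewer than $12$ edges. An edge of the
exterior face is a {\em lap}, and the other edges are {\em inner}. Two tiles may have
several edges in common, but small subtiles can tell these edges apart.

\begin{lemma}[No small bigons]\label{lemma:bigon}
Let $e$ be an edge of $\cD_t$ between tiles $P$ and $Q$. Let $P'\subset P$ and
$Q'\subset Q$ be subtiles of diameter at most $\sigma t$ with a common point $x$ in the
interior of $e$. Then $P'\cap Q'\subset e$.
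\end{lemma}
\begin{proof}
Let $y\ne x$ be in $P'\cap Q'$. Crosscuts of $P'$ and $Q'$ from $x$ to $y$ form a Jordan
curve $J$ of diameter less than $\kappa t$; let $U$ be its inside. The interior of any
third face misses $J$ and is too large to lie in $U$, so that face misses $U$. Now $U$ is
connected and meets the interiors of both $P$ and $Q$, so it meets $\partial P$. Hence it
contains one of the two arcs of $\partial P-\{x,y\}$. This arc contains no vertex, so
$y\in e$.
\end{proof}

\subsection{Sequences of systems}

From now until the end of \S~\ref{section:wild} we fix a sequence $\cT^n$ of systems of
complexity at most $K$ on one graph, and a nonprincipal ultrafilter $\omega$ on $\N$.
Numbers, arcs, tiles and similarities are sequences indexed by $n$, unless they are
called {\em fixed}. We suppress $n$. An assertion about sequences means that it holds for
{\em almost all} $n$, that is, for a set of $n$ belonging to $\omega$, and we identify
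sequences that are almost always equal. Addresses are always fixed.

For positive sequences, write $x\ll y$ if $x/y\to 0$ along $\omega$, and $x\gtrsim y$
otherwise. {\em Bounded} means bounded independently of $n$. If for each $n$ we have a
list of bounded length, then numbering its entries gives finitely many sequences, and
every selection from the lists is equal to one of them. For example, a word with
$r_w\gtrsim 1$ has bounded length and is therefore fixed.

When infinitely many assertions are involved, the order of quantifiers matters. A family
of assertions with a fixed index set is {\em stable} if there is a single $A\in\omega$
such that the truth value of each assertion is constant for $n\in A$. Finite families
are stable, and the next lemma is our source of infinite ones.

\begin{lemma}[Relations persist]\label{lemma:noether}
Let $g_1,\dots,g_m$ be sequences of similarities. There is $A\in\omega$ such that every
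group relation among the $g_l$ which holds for almost all $n$ holds for all $n\in A$.
\end{lemma}
\begin{proof}
Each relation is a system of polynomial equations in the real coefficients of the
$g_l^{\pm1}$. By the Hilbert basis theorem, finitely many of the relations imply the rest.
\end{proof}

\begin{definition}[Contact]\label{definition:contact}
A {\em contact} $(P,Q,e)$ of {\em scale} $t$ is an inner edge $e$ of $\cD_t$ together with
its two tiles. Its {\em size} is $\diam(e)/t$. It is {\em shallow} if $t\gtrsim 1$. The
{\em position} of a pair of tiles $P,Q$ is the similarity $f_Q^{-1}f_P$ together with the
two types.

The {\em children} of a contact are the edges of $\cD_{\sigma t}$ into which $e$ is
divided. Its {\em subcontacts} are itself, its children, their children, and so on.
\end{definition}

The dissection $\cD_{\sigma t}$ restricts on $P$ to $f_P\cD_s$ for some
$s\in[\sigma,\kappa]$, and likewise on $Q$. A vertex in the interior of $e$ is a vertex
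of one of these two dissections. So a contact has finitely many children, and the tiles
of any subcontact are $Pu$ and $Qv$ for fixed words $u,v$.

\section{Slides and locking}\label{section:locking}

\subsection{Slides}

This subsection concerns a single arc $\gamma\subset\C$. Let $d(x,y)$ be the diameter of
the subarc between $x$ and $y$; this is a metric on $\gamma$. Let $\gamma_\eta$ be the
open subarc of points at distance greater than $\eta$ from both endpoints.

\begin{definition}[Slide]
A similarity $\tau$ is an {\em $\eta$-slide} of $\gamma$ if for every $x\in\gamma_\eta$
the points $\tau^{\pm1}x$ lie in $\gamma$ and satisfy $d(x,\tau^{\pm1}x)\le\eta$.
\end{definition}

An $\eta$-slide of $\gamma$ is an $\eta$-slide of every subarc. Hence if $f$ is a
similarity of ratio $\lambda$ with $f\gamma\subset\gamma$, then $f^{-1}\tau f$ is an
$\eta/\lambda$-slide of $\gamma$. The product of an $\eta$-slide and an $\eta'$-slide is
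an $(\eta+\eta')$-slide.

\begin{lemma}[Small slides force segments]\label{lemma:slides}
Let $\gamma$ have diameter $1$ and contain disjoint subarcs $f\gamma$ and $f'\gamma$,
where $f,f'$ are similarities of ratio at least $r$. Suppose $\gamma$ has an
orientation-preserving $\eta$-slide $\tau\ne\mathrm{id}$ with $\eta<r^2/40$. Then
$\gamma$ contains a segment of length $1/2$.
\end{lemma}
\begin{proof}
First we find a slide which is a translation. If $\tau$ is not one, it has a unique
fixed point. The contractions $f$ and $f'$ have different fixed points, so we may assume
that $f$ moves the fixed point of $\tau$. Then the commutator of $\tau$ and
$f^{-1}\tau f$ is a nontrivial translation. In either case, translation by some $v\ne0$
is an $\eta'$-slide, where $\eta'=4\eta/r$. Let $\lambda$ be the ratio of $f$ and put
$\zeta=\eta'/\lambda<1/10$. Conjugating by $f$ gives a translation by a vector $v'$
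which is a $\zeta$-slide.

We use the following observation. Suppose translation by $y\ne 0$ is a $\xi$-slide with
$\xi<1/10$, and $\beta\subset\gamma_\xi$ is a subarc of diameter greater than $\xi$. Then
\begin{equation}\label{equation:period}
\beta+\Z y=\gamma_\xi+\Z y.
\end{equation}
Indeed, the maps $x\to x\pm y$ from $\gamma_\xi$ to $\gamma$ are continuous and have no
fixed points, so each moves all points in one direction along $\gamma$. The directions
are opposite, since the maps are mutually inverse on $\gamma_{2\xi}$. Start at any point
of $\gamma_\xi$ and step towards $\beta$. We cannot step over $\beta$, and we cannot
continue forever in a bounded set, so we land in $\beta$.

Put $L=\gamma_\zeta+\Z v$ and $L'=\gamma_\zeta+\Z v'$. By \eqref{equation:period} we
have $L=\gamma_{2\zeta}+\Z v$. Since $\gamma_{2\zeta}\pm v'\subset\gamma_\zeta$ it
follows that $L\pm v'\subset L$, so $L'\subset L$. By symmetry $L=L'$. Next,
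$f\gamma_\zeta$ and $\gamma_\zeta$ are subarcs of $\gamma_{\eta'}$ of diameter greater
than $\eta'$, so
$$fL=fL'=f\gamma_\zeta+\Z v=\gamma_{\eta'}+\Z v=L.$$
The set $L$ lies in a strip, and the least width of such a strip is unchanged when
multiplied by $\lambda<1$. So $L$ lies in a line, and $\gamma_\zeta$ is straight.
\end{proof}

\subsection{Growth}

We return to the sequence $\cT^n$. A {\em descendant} of an arc
$\alpha\subset\partial T_i$ {\em by} a word $w$ is an arc $f_w^{-1}\beta$, where $\beta$
is a subarc of $\alpha$ contained in the tile $w$. It lies in the boundary of a
prototile. Taking descendants is the boundary dynamics described in the introduction.
Arcs are stretched and also cut, but short arcs are cut too seldom to stay short.

\begin{lemma}[Growth]\label{lemma:growth}
For every positive sequence $\epsilon$ there is a fixed $\delta>0$ such that:
\begin{enumerate}
\item every contact of size $\gtrsim\epsilon$ has a subcontact of size greater than
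$\delta\epsilon$; and
\item every boundary arc of diameter $\gtrsim\epsilon$ has a descendant, by a fixed word,
of diameter greater than $\delta\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
The dissections $\cD_s$ with $s\in[\sigma,\kappa]$ have boundedly many laps altogether.
Choose $\delta$ so that each of these laps has diameter either $\ll\epsilon$ or greater
than $K\delta\epsilon$.

Suppose $(P,Q,e)$ has scale $t$, and size $\gtrsim\epsilon$ but at most
$\delta\epsilon$. Then $\diam f_P^{-1}e\le K\delta\epsilon$, so any of these laps
contained in $f_P^{-1}e$ has diameter $\ll\epsilon$. Hence the vertices of the dissection
of $P$ that lie on $e$ are confined to a subarc of diameter $\ll\epsilon t$. The same
holds for $Q$. The rest of $e$ consists of at most three arcs, so some child has diameter
at least $\diam(e)/4$. Since $\sigma<1/8$, this child has at least twice the size of $e$.
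Repeating finitely many times proves (1). The proof of (2) is the same, using the laps of
$\cD_\sigma$.
\end{proof}

\subsection{Hereditary families}

A family $\cG$ of boundary arcs of prototiles is {\em hereditary} if it contains all
descendants of its members, and in particular all subarcs. In this subsection $\cG$ is a
sequence of hereditary families whose members have diameter at most $\epsilon$. The
simplest example is the family of all boundary arcs, with $\epsilon=1$.

If $\alpha\in\cG$, a subarc of $\alpha$ contained in a tile $w$ has diameter at most
$r_w\epsilon$. So for fixed $s\le\kappa$, the laps of $\cD_s$ cut $\alpha$ into boundedly
many pieces of diameter at most $s\epsilon$. All but the first and last are whole laps.
This proves:

\begin{lemma}[Long laps]\label{lemma:laps}
Let $s\le\kappa$ be fixed. An arc of $\cG$ of diameter at least $4s\epsilon$ contains in
its interior a lap of $\cD_s$ of diameter $\gtrsim\epsilon$. \qed
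\end{lemma}

Call an arc {\em rough} if it belongs to $\cG$, has diameter $\gtrsim\epsilon$, and
contains no segment of length $\gtrsim\epsilon$. A descendant of a rough arc by a fixed
word is rough, provided that its diameter is $\gtrsim\epsilon$. Take $\delta$ from
Lemma~\ref{lemma:growth}, and let $\cA$ be the finite set of rough laps of $\cD_s$ for
$s=\min(\kappa,\delta/4)$. Every rough arc of diameter greater than $\delta\epsilon$
contains a member of $\cA$.

\begin{lemma}[Few copies]\label{lemma:copies}
If $\alpha$ is rough, there are only finitely many sequences of similarities $g$ with
ratio in $[1/K,K]$ and $g\alpha\in\cG$.
\end{lemma}
\begin{proof}
First we find a self-similar subarc. For rough arcs write $\beta\to\beta'$ if $\beta$
contains a similar copy of $\beta'$ with ratio $\gtrsim1$. This relation is transitive,
and by Lemma~\ref{lemma:growth}(2) every rough arc leads to a member of $\cA$.

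Choose a rough subarc $\alpha_0\subset\alpha$ at $d$-distance at least $c\epsilon$ from
both ends of $\alpha$, with $c>0$ fixed. As $\cA$ is finite, there is $\gamma\in\cA$ with
$\alpha_0\to\gamma$ such that every member of $\cA$ reached from $\gamma$ leads back to
$\gamma$. Then every rough subarc of $\gamma$ leads to $\gamma$. So $\gamma$ contains two
disjoint copies of itself, with ratios at least some fixed $r>0$. Replace $\gamma$ by its
copy in $\alpha_0$.

Now fix a small $s$. The laps of $\cD_s$ cut $\gamma$ into boundedly many pieces; choose
a point $x_l$ in each. For each $g$, record whether it preserves orientation, and for each
$l$ record a lap of $\cD_s$ containing $gx_l$. If there are infinitely many $g$, then two
of them, $g\ne g'$, have the same record.

The points of $g\gamma$ are at $d$-distance at least $c\epsilon/K$ from the ends of
$g\alpha$. If $(2K+1)s<c/K$, the recorded laps therefore lie in $g\alpha$, and have
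diameter at most $s\epsilon$. For any $x\in\gamma$, the points $gx$ and $g'x$ are then
joined by a boundary path of diameter at most $(2K+1)s\epsilon$, which cannot leave
$g\alpha$ or $g'\alpha$. Thus $g^{-1}g'$ is a nontrivial orientation-preserving
$K(2K+1)s\epsilon$-slide of $\gamma$. For small $s$, Lemma~\ref{lemma:slides} gives a
segment of length $\diam(\gamma)/2$ in $\gamma$, contrary to roughness.
\end{proof}

\begin{proposition}[Locking]\label{proposition:locking}
There is a finite set $\cS$ of positions, depending on $\cG$ and $\epsilon$, with the
following property. Let $(P,Q,e)$ be any contact, and let $\beta\subset e$ be an arc for
which $f_P^{-1}\beta$ and $f_Q^{-1}\beta$ are rough. Then some subcontact contained in
$\beta$ has its position in $\cS$.
\end{proposition}
\begin{proof}
Let $t$ be the scale. The subcontacts of generation $m$ cut $\beta$ into boundedly many
pieces of diameter at most $\sigma^mt\epsilon$. For large fixed $m$, it follows that
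$\beta$ contains a whole subcontact of size $\gtrsim\epsilon$. By
Lemma~\ref{lemma:growth} it contains a subcontact $(P',Q',e')$ of size greater than
$\delta\epsilon$. Then $f_{P'}^{-1}e'$ contains some $\alpha\in\cA$. The position
$g=f_{Q'}^{-1}f_{P'}$ has ratio in $[1/K,K]$, and $g\alpha\in\cG$. By
Lemma~\ref{lemma:copies} there are finitely many possibilities for $g$.
\end{proof}

\section{Sides and corners}\label{section:sides}

\subsection{Names}

A {\em side} of a disk is a maximal segment in its boundary, and a {\em corner} is an
endpoint of a side. A point lies in at most two sides.

The {\em first dissection} of $T_i$ is the one by words of length one. A side of $T_i$ is
a {\em root} if it contains a vertex of the first dissection (if this dissection has only
one tile, there are no vertices). The number of roots is bounded. If a side $S$ is not a
root, then a neighborhood of $S$ in $\partial T_i$ lies in a single tile $a$ of the first
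dissection, and $f_a^{-1}S$ is a side which is longer by a definite factor. Repeating, we
arrive at a root $R$ and a word $u$ with $S=f_uR$. We call $(u,R)$ the {\em name} of $S$,
and we also use it for the side $f_PS$ of a tile $P$.

By the last assertion of Lemma~\ref{lemma:planar}, $(u,R)$ is a name if and only if $f_u$
takes a neighborhood of $R$ in its boundary curve into $\partial T_i$. If $(au,R)$ is a
name then so is $(u,R)$.

A {\em matching} is a similarity taking a root $R$ onto a root $R'$, and a neighborhood
of $R$ in its boundary curve into the boundary curve of $R'$. There are boundedly many
matchings. For independent tiles $P$ and $Q$, say that $(u,R)$ is {\em glued} to $(v,R')$
by the matching $g:R\to R'$ if
\begin{equation}\label{equation:glue}
f_Pf_u=f_Qf_v\,g.
\end{equation}
If a side of $P$ lies in the interior of an arc common to $P$ and $Q$, then it is also a
side of $Q$, and its two names are glued. Conversely, \eqref{equation:glue} puts a copy
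of a neighborhood of $R$ inside $P\cap Q\subset\partial P\cap\partial Q$. So the identity
by itself implies that $(u,R)$ and $(v,R')$ are names of such a common side.

\subsection{An interior tile}

Each prototile of each $\cT^n$ contains a tile in its interior. We need such a tile at
bounded depth.

\begin{proposition}[Interior tile]\label{proposition:interior}
There is a fixed tile which misses the boundary of its prototile.
\end{proposition}
\begin{proof}
Since boundaries have zero area, for each $n$ the proportion of tiles of $\cD_t$ that meet
the boundary tends to $0$ with $t$. So we can choose a sequence $t$ and a tile $P\in\cD_t$
which misses the boundary and has fewer than $12$ edges. Let $j$ be its type.

Call a subcontact of an edge of $P$ {\em nearly polygonal} if it is a union of boundedly
many segments and arcs of diameter $\ll t$. We claim that the two tiles of any other
subcontact have subtiles, given by fixed words, whose position belongs to a finite set.
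Consider the maximal segments of length $\gtrsim t$ in the subcontact. If there are at
most two, one of the remaining arcs has diameter $\gtrsim t$, and
Proposition~\ref{proposition:locking} applies to it, with $\epsilon=1$ and $\cG$ the
family of all arcs. If there are at least three, one of them is interior to the subcontact
and is a common side of the two tiles. The words in its two names have ratio $\gtrsim1$,
so they are fixed, and the position they determine is a matching. This proves the claim.

Tiles in any of the positions that occur here intersect. By Lemma~\ref{lemma:noether}
there is therefore a single index $n_0$ at which $Pu$ meets $Qv$ for every subcontact
$(Pu,Qv,e)$ that is not nearly polygonal. Choose a word $X$ such that $PX$ lies in the
interior of $P$ at the index $n_0$. Then every subcontact for which $u$ begins with $X$ is
nearly polygonal. It follows that $X\cap\partial T_j$ is a union of a fixed number $N$ of
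sets, each a segment, a point, or an arc of diameter $\ll1$. They all lie in $\partial X$,
and the segments have total length at most $N$.

For small fixed $s$, cut $X$ by $f_X\cD_s$. Comparing areas, there are
$M\ge K^{-2K}s^{-2}$ tiles. Some tile $Y$ has fewer than $12$ edges and meets the segments
in total length at most $2N/M$. Then $Y\cap\partial T_j$ is a union of at most $24N$
connected sets of diameter at most $2N/M$. On the other hand $Y$ is connected, with
diameter at least $\kappa s\,r_X$. If $s$ is small, the diameters of these sets add up to
less than half that of $Y$, so some point of $Y$ is at distance $\gtrsim1$ from all of
them. A small fixed subtile of $Y$ containing this point misses $\partial T_j$.
\end{proof}

By strong connectivity, for each $i$ there is a fixed tile $W_i$ of type $i$, with ratio
at most $\kappa$, which misses the boundary of its prototile. We {\em transplant} a
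configuration in $T_i$ by applying $f_{W_i}$. This takes shallow contacts to shallow
contacts, and preserves sizes, positions, subcontacts and gluings. After transplanting,
all edges of the tiles concerned are inner.

\subsection{Stability of sides}

Let $P$ be a tile missing the boundary, in a dissection by fixed tiles. Call a side of $P$
{\em exceptional} if it contains a vertex. There are boundedly many exceptional sides, and
every other side is glued to a side of a unique neighbor.

\begin{proposition}[Sides are stable]\label{proposition:sides}
For each root $R$ the following families are stable:
\begin{enumerate}
\item the assertions that $(u,R)$ is a name, indexed by $u$; and
\item for given independent fixed tiles $P,Q$, the assertions that $(u,R)$ is glued to
$(v,R')$ by $g$, indexed by $u,v,R',g$.
\end{enumerate}
Moreover the exceptional sides of a tile as above have fixed names.
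\end{proposition}
\begin{proof}
There are finitely many roots, so by induction we may assume (2) for every root $R'$ with
$\diam R\ll\diam R'$. Let $L$ be the set of fixed words $u$ such that $(u,R)$ is a name
for almost all $n$.

Let $P$ miss the boundary, in a dissection by fixed tiles, and consider the $u\in L$ that
start at the type of $P$. Finitely many of them name exceptional sides. Each of the others
is glued to a side $(v,R')$ of a neighbor $Q$, where a priori $v$ depends on $n$. We claim
that $v$ is fixed. If $\diam R\gtrsim\diam R'$, comparing lengths gives $r_v\gtrsim1$.
Otherwise the gluings of sides of $Q$ with root $R'$ to sides of $P$ are stable by
induction, so a gluing that holds at one suitable index holds for almost all $n$.

Lemma~\ref{lemma:noether} now applies to the identities \eqref{equation:glue}. It gives
$A\in\omega$ with the following property:
\begin{itemize}
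\item[$(*)$] for every $n\in A$, each of these $u\in L$ gives a name $(u,R)$, and the side
of $P$ so named is either exceptional for all $n\in A$, or glued in the same way for all
$n\in A$.
\end{itemize}

Arrange that $(*)$ holds for every tile $P=W_ia$, where $a$ is an arrow from $i$, in the
dissection by all words of the same length as $P$. Shrink $A$ so that for each of the
finitely many exceptional $u$, the truth of `$(au,R)$ is a name' is constant on $A$. We
show by induction on length that if $(w,R)$ is a name at an index $n\in A$, then $w\in L$.
The empty word is in $L$. If $w=au$ then $u\in L$ by induction. If $u$ is exceptional for
$W_ia$ we are done. Otherwise it is glued to a neighbor $Q$ which does not depend on
$n\in A$, and $(au,R)$ is a name exactly when $Q$ is not contained in $W_i$. So $w\in L$.
With $(*)$ this proves (1).

By (1), the words in $(*)$ account for all sides of $P$ with root $R$, for almost all $n$.
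This proves the last assertion. It also proves (2), once we transplant $P$ and $Q$ and
complete them to a dissection by fixed tiles.
\end{proof}

\begin{theorem}[Polygons]\label{theorem:polygons}
For each $K$ there is a bound on the number of sides of the prototiles in a system of
complexity at most $K$ whose prototiles are polygons. These systems form finitely many
connected semialgebraic families, and so do the polygonal $k$-reptiles for each $k$.
\end{theorem}
\begin{proof}
If there is no bound, take a sequence of systems on one graph for which the total number
of sides is strictly increasing. By Proposition~\ref{proposition:sides} infinitely many of
them have the same set of names, which is a contradiction.

Once the graph and the numbers of sides are specified, being a dissection system is a first
order condition on the corners and on the coefficients of the $f_a$. So are the conditions
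on the ratios. By the Tarski--Seidenberg theorem the solutions form a semialgebraic set,
and such a set has finitely many components \cite{BCR}.
\end{proof}

\subsection{Corners}

\begin{proposition}[Corners are stable]\label{proposition:corners}
The assertions `$u$ and $v$ share an arc with a corner in its interior', indexed by
independent words $u,v$, form a stable family.
\end{proposition}
\begin{proof}
Label a corner by the name of a side together with one end of its root. Say that a word
$w$ {\em covers} a corner $x\in\partial T_i$ if the tile $w$ contains a neighborhood of $x$
in $\partial T_i$. We first show that covering is stable, as a relation between words and
labels.

If $x$ is a vertex of the first dissection, only the empty word covers it. Otherwise one
arrow $a$ covers it, and $aw$ covers $x$ exactly when $w$ covers the corner $f_a^{-1}x$.
If $x$ is an end of $(au,R)$, this new corner is the same end of $(u,R)$. If $x$ is one of
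the finitely many ends of roots, the new corner is an end of a side which is exceptional
in $W_ia$, so it has a fixed label. Thus the recursion is the same for almost all $n$, and
induction on the length of $w$ shows that covering is stable.

After canceling a common prefix we may assume $u=au'$ and $v=bv'$, with distinct arrows
$a,b$ from $i$. Put $P=W_ia$ and $Q=W_ib$. A corner in the interior of an edge between $P$
and $Q$ is a common endpoint of two overlapping sides, one of $P$ and one of $Q$. These
are either glued or both exceptional. By Proposition~\ref{proposition:sides}, the set of
pairs of labels arising in this way is the same for almost all $n$. Finally, $u$ and $v$
share an arc with a corner in its interior exactly when $u'$ and $v'$ cover the two members
of such a pair.
\end{proof}

\section{Wild arcs}\label{section:wild}

An arc is {\em wild} if it contains no segment. Two tiles interlock exactly when they
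share either a wild arc or an arc with a corner in its interior, so it remains to treat
wild arcs. A wild edge might have diameter tending to $0$ with $n$. We deal with this by
working down through the possible orders of magnitude.

\subsection{Threads}

\begin{definition}[Large]
Let $\epsilon$ be a positive sequence. A contact of scale $t$ is {\em $\epsilon$-large} if
it contains a wild arc of diameter $\gtrsim\epsilon t$. An address starting at $i$ is
{\em $\epsilon$-large} if each of its prefixes contains a wild arc of $\partial T_i$ of
diameter $\gtrsim\epsilon$.

A {\em thread} of a contact $(P,Q,e)$ is an infinite sequence of $\epsilon$-large
subcontacts, beginning with $e$, each a child of the previous one. Their tiles $Pu_m$ and
$Qv_m$ determine addresses $\ba=\lim u_m$ and $\bb=\lim v_m$.
\end{definition}

We drop $\epsilon$ when it is understood. A large contact has a large child, and so has a
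thread. The addresses of a thread are large.

\begin{lemma}[Large addresses]\label{lemma:koenig}
Let $P\in\cD_t$ miss the boundary, where $t\gtrsim1$. Every large address starting at the
type of $P$ is the address in $P$ of a thread of some edge of $P$.
\end{lemma}
\begin{proof}
For each $m$, let $u_m$ be the prefix of the address with $Pu_m\in\cD_{\sigma^mt}$. This
tile contains a wild arc of $\partial P$ of diameter $\gtrsim\epsilon$. The subcontacts of
generation $m$ cut this arc into boundedly many pieces, so one of them is large and has
$Pu_m$ as a tile. The parent of a large contact is large. Now apply K\"onig's lemma.
\end{proof}

\begin{definition}[Good]
The sequence $\epsilon$ is {\em good} if there is a finite set $\cS$ of positions such that
tiles in any of these positions share a wild arc, and every shallow $\epsilon$-large
contact has a subcontact with position in $\cS$.
\end{definition}

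Largeness is defined using the ultrafilter, so the large addresses form a fixed set. The
next lemma compares this set with the geometry of an individual system $\cT^n$.

\begin{lemma}[Threads persist]\label{lemma:threads}
Let $\epsilon$ be good and let $(P,Q,e)$ be a shallow contact. There is $A\in\omega$ such
that at every index $n\in A$:
\begin{enumerate}
\item the two tiles of every large subcontact share a wild arc;
\item the addresses of every thread satisfy $f_P\pi(\ba)=f_Q\pi(\bb)\in e$; and
\item every large address $\ba$ with $f_P\pi(\ba)$ in the interior of $e$ is the address
in $P$ of a thread of $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each large subcontact contains a subcontact whose tiles $Pu,Qv$ satisfy $f_Pf_u=f_Qf_vg$
for some $g\in\cS$. By Lemma~\ref{lemma:noether} all these identities hold on one set in
$\omega$. This proves (1).

By (1), the two tiles at every stage of a thread intersect, so
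$f_P\pi(\ba)=f_Q\pi(\bb)$. This point lies in both tiles of one of the finitely many
children of $e$. By Lemma~\ref{lemma:bigon} it lies in $e$, which proves (2).

For (3), transplant the contact, and shrink $A$ so that (2) holds for every edge of $P$. By
Lemma~\ref{lemma:koenig}, $\ba$ is the address of a thread of some edge $e'$ of $P$. Then
$e'$ contains an interior point of $e$, so $e'=e$.
\end{proof}

\subsection{Gaps}

\begin{definition}[Gap]
Let $\epsilon$ be good. A {\em gap} of $\cT^n$ is a wild arc of some $\partial T_i$ whose
interior contains no point $\pi(\ba)$ with $\ba$ a large address starting at $i$.
\end{definition}

\begin{lemma}[Gaps are hereditary]\label{lemma:gaps}
For almost all $n$, the gaps form a hereditary family.
\end{lemma}
\begin{proof}
For each arrow $a$ from $i$, regard $P=W_ia$ as a tile of $\cD_t$ with $t=r_P$. Take any
index at which Lemma~\ref{lemma:threads} holds for all edges of these finitely many tiles.
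Subarcs of gaps are gaps, so it suffices to show that if a gap $\beta\subset\partial T_i$
lies in the tile $a$, then $f_a^{-1}\beta$ is a gap.

Suppose instead that $f_a\pi(\ba)$ is interior to $\beta$ for some large $\ba$. By
Lemma~\ref{lemma:koenig}, $\ba$ is the address of a thread of a contact $(P,Q,e)$. By
Lemma~\ref{lemma:threads}(2) the edge $e$ contains $f_P\pi(\ba)$, so it overlaps
$f_{W_i}\beta\subset\partial W_i$ in an arc. Hence $Q$ is not contained in $W_i$. This is a
statement about fixed words, so $e\subset\partial W_i$ for almost all $n$. The thread then
shows that $a\ba$ is large, contrary to the assumption that $\beta$ is a gap.
\end{proof}

\begin{proposition}[No gaps]\label{proposition:no_gaps}
There is a good sequence $\epsilon$ for which almost every $\cT^n$ has no gaps.
\end{proposition}
\begin{proof}
A sequence tending to infinity is good, since no contact is large. Now suppose $\epsilon$
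is good and almost every $\cT^n$ has gaps. Let $\cG$ be the family of gaps and let
$\epsilon'>0$ be the supremum of their diameters. Choose a gap $\alpha\subset\partial T_i$
of diameter at least $\epsilon'/2$. We show that $\epsilon'\ll\epsilon$ and that
$\epsilon'$ is good.

Regard $W_i$ as a tile of $\cD_t$ with $t=r_{W_i}$. The children of its edges cut
$f_{W_i}\alpha$ into boundedly many pieces. Since $\cG$ is hereditary, each piece has
diameter at most $\sigma t\epsilon'$. So some child $(W_iu,Q,e)$ lies in the interior of
$f_{W_i}\alpha$ and has size $\gtrsim\epsilon'$. If $\epsilon'\gtrsim\epsilon$ this child is
$\epsilon$-large, and has a thread, with address $\ba$ in $W_iu$. Then $u\ba$ is large, and
$\pi(u\ba)$ is interior to $\alpha$ by Lemma~\ref{lemma:threads}(2). This is impossible,
so $\epsilon'\ll\epsilon$.

Let $(P,Q,e)$ be a shallow contact which is $\epsilon'$-large but not $\epsilon$-large. It
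contains a wild arc $\beta$ of diameter $\gtrsim\epsilon'$, and it has no threads with
respect to $\epsilon$. By Lemma~\ref{lemma:threads}(3), both $f_P^{-1}\beta$ and
$f_Q^{-1}\beta$ are gaps. So they are rough with respect to $\cG$ and $\epsilon'$, and by
Proposition~\ref{proposition:locking} some subcontact contained in $\beta$ has one of
finitely many positions. This subcontact is wild. Adding the positions that arise in this
way to $\cS$ shows that $\epsilon'$ is good.

We may therefore replace $\epsilon$ by $\epsilon'$ and repeat. By Lemma~\ref{lemma:laps},
the arc $\alpha$ contains a lap of $\cD_\kappa$ whose diameter is comparable to $\epsilon'$.
Different steps give different laps, since $\epsilon'\ll\epsilon$. There are finitely many
laps of $\cD_\kappa$, so the process stops.
\end{proof}

\begin{proposition}[Wild arcs are stable]\label{proposition:wild}
The assertions `$u$ and $v$ share a wild arc', indexed by independent words $u,v$, form a
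stable family.
\end{proposition}
\begin{proof}
Take $\epsilon$ from Proposition~\ref{proposition:no_gaps}. Choose $A\in\omega$ on which
there are no gaps and Lemma~\ref{lemma:threads} holds for every inner edge of $\cD_\kappa$.
Suppose $u$ and $v$ share a wild arc $\beta$ at some index in $A$. We may assume that their
first letters differ. Shrink $\beta$ so that it lies in an edge $(P,Q,e)$ of $\cD_\kappa$,
where $P$ and $Q$ have the same first letters as $u$ and $v$ respectively.

Since $f_P^{-1}\beta$ is not a gap, some interior point $x$ of $\beta$ has the form
$f_P\pi(\ba)$ with $\ba$ large. By Lemma~\ref{lemma:threads}, there is a thread of $e$ with
addresses $\ba,\bb$, and $x=f_Q\pi(\bb)$. By Lemma~\ref{lemma:planar}, every address of $x$
begins with $u$ or with $v$. So the tiles far along the thread are subtiles of $u$ and of
$v$. By Lemma~\ref{lemma:threads}(1) they share a wild arc at every index in $A$.
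\end{proof}

\subsection{Finiteness of patterns}

\begin{theorem}[Patterns]\label{theorem:patterns}
For each $K$, the dissection systems of complexity at most $K$ have only finitely many
interlocking patterns.
\end{theorem}
\begin{proof}
There are finitely many graphs. If the theorem fails, there is a sequence of systems on one
graph with pairwise distinct patterns. By Propositions~\ref{proposition:corners}
and~\ref{proposition:wild}, the pattern is constant on some $A\in\omega$. But $A$ is infinite.
\end{proof}

\begin{corollary}[Boundary dimension]\label{corollary:dimension}
For each $k$, the boundaries of the disk-like $k$-reptiles have only finitely many Hausdorff
dimensions.
\end{corollary}
\begin{proof}
Given a reptile $T$, let $\Sigma$ be the set of addresses $\ba$ for which there is
$\bb\ne\ba$ such that the prefixes of $\ba$ and $\bb$ of length $m$ interlock for all large
$m$. Then $\pi(\Sigma)$ lies in a countable union of similar copies of $\partial T$.
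Conversely, let $W$ be a tile in the interior of $T$. A point of $\partial W$ which lies in
no side of $W$ and is not a vertex of any $\cD_t$ belongs to $\pi(\Sigma)$. There are
countably many sides and vertices, so
$$\dim\partial T=\max(1,\dim\pi(\Sigma)).$$
A set of diameter $t$ meets boundedly many tiles of $\cD_t$. Hence $\dim\pi(\Sigma)$ is the
dimension of $\Sigma$ in the metric for which cylinders of length $m$ have diameter
$k^{-m/2}$. This depends only on the pattern.
\end{proof}

\section{Rigidity}\label{section:rigidity}

In this section we consider a single system $\cT$, and constants may depend on it.

\subsection{Equivariant maps are affine}

Let $f'_a$ be contracting similarities of ratios $r'_a$, indexed by the arrows of the graph
of $\cT$. There are unique nonempty compact sets $T'_i$ with
$T'_i=\bigcup_{a:i\to j}f'_aT'_j$, and each tile $P$ of type $j$ has a counterpart
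$P'=f'_PT'_j$. Call the family {\em balanced} if there are positive numbers $m_i$ with
$$m_i=\sum_{a:i\to j}(r'_a)^2m_j.$$
A dissection system is balanced, as one sees by taking $m_i$ to be the area of its $i$th
prototile.

\begin{theorem}[Rigidity]\label{theorem:rigidity}
Let the family $f'_a$ be balanced. Suppose that $P'$ meets $Q'$ whenever independent tiles
$P,Q$ of $\cT$ share an arc. Then there are real affine maps $h_i$ with $h_if_a=f'_ah_j$ for
every arrow $a:i\to j$. They are invertible if no $T'_i$ lies in a line.
\end{theorem}
\begin{proof}
Almost every point of $T_i$ has a unique address. Let $h_i$ send it to the point of $T'_i$
with the same address. These maps are bounded and measurable, and they satisfy the required
identities almost everywhere. We first show that they are Sobolev.

Let $x$ range over a compact subset $B$ of the interior of $T_i$, let $y$ be a small vector,
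and put $t=|y|$. For almost every $x$, the segment from $x$ to $x+y$ contains no vertex of
$\cD_t$. The tiles containing its endpoints are then joined by a chain of distinct tiles
meeting the segment, in which consecutive tiles share an edge. By hypothesis,
$$|h_i(x+y)-h_i(x)|\le\sum_{P\in\cD_t,\ \dist(x,P)\le t}\diam P'.$$
The number of terms is bounded, so squaring and integrating gives
$$\int_B|h_i(x+y)-h_i(x)|^2\,dx\le Ct^2\sum_{P\in\cD_t}(\diam P')^2\le C'|y|^2,$$
where the last step uses that the family is balanced. Hence $h_i$ is locally in $W^{1,2}$.
In particular it is differentiable in the $L^1$ sense almost everywhere; see
\cite{Evans_Gariepy}, \S~6.1.

If every $h_i$ is constant almost everywhere, they are affine. Otherwise, since the interior
of a disk is connected, some $h_i$ has a nonzero $L^1$ derivative at a point $x$. Let $\ell$
be the affine approximation there. Choose tiles $P_m$ containing $x$, all of one type $j$,
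with $r_{P_m}\to0$. Then in $L^1(T_j)$,
$$f'_{P_m}h_j=h_if_{P_m}=\ell f_{P_m}+o(r_{P_m}).$$
The distance from the left side to the constant functions is $O(r'_{P_m})$. For the right
side this distance is at least a constant times $r_{P_m}$. So $r_{P_m}=O(r'_{P_m})$.
Composing with the inverse of $f'_{P_m}$ now exhibits $h_j$ as an $L^1$ limit of affine maps,
so $h_j$ is affine. By strong connectivity, so are all the others.

Finally $h_iT_i=T'_i$ by the uniqueness of the $T'_i$, which gives the last assertion.
\end{proof}

\subsection{Fractal systems}

\begin{theorem}[Finiteness]\label{theorem:finiteness}
For each $K$ there are only finitely many fractal dissection systems of complexity at most
$K$, up to equivalence. Every fractal dissection system is equivalent to one whose
similarities have algebraic coefficients.
\end{theorem}
\begin{proof}
In a fractal system, independent tiles that share an arc interlock. By
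Theorem~\ref{theorem:rigidity}, two fractal systems with the same graph and the same pattern
are equivalent. The first assertion now follows from Theorem~\ref{theorem:patterns}.

For the second, apply Proposition~\ref{proposition:locking} to the constant sequence $\cT$,
with $\epsilon=1$ and $\cG$ the family of all arcs. Used repeatedly, it shows that every
inner edge contains two nested subcontacts with the same position. Let their tiles be $P,Q$
and $Pu,Qv$, where $u,v$ are nonempty closed words. Then
$$f_Pf_uf_P^{-1}=f_Qf_vf_Q^{-1}.$$
If contractions $f'_a$ satisfy the same relation, the fixed point of the two sides lies in
$P'\cap Q'$. So a family satisfying all group relations among the $f_a$ has the intersection
property required in Theorem~\ref{theorem:rigidity}.

For each $i$, choose three closed words at $i$ whose fixed points are not collinear. This is
possible because such fixed points are dense in $T_i$. Let $Z$ be the set of balanced families
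that satisfy all group relations among the $f_a$, and for which each of these triples is still
not collinear. Finitely many of the relations imply the rest, so $Z$ is a semialgebraic set
defined over $\Q$. It contains $\cT$, and therefore it contains a point with real algebraic
coordinates \cite{BCR}. By Theorem~\ref{theorem:rigidity}, this point is a dissection system
equivalent to $\cT$.
\end{proof}

Affine conjugacy preserves the eigenvalues of the linear parts, so the case of one prototile
gives the following statement, in which the pieces may have any sizes.

\begin{corollary}[Self-similar disks]
Up to affine maps, only countably many fractal disks can be cut into finitely many smaller
similar copies of themselves. In any such dissection all ratios are algebraic, and so is
$e^{i\theta}$ for the angle $\theta$ of each orientation-preserving piece. \qed
\end{corollary}

For reptiles and substitutions the bounds on the ratios in Definition~\ref{definition:system}
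are automatic. For unequal pieces they are a hypothesis, which we used in
Lemmas~\ref{lemma:bigon} and~\ref{lemma:growth} among other places.

\begin{question}
Are there only finitely many fractal disks, up to affine maps, that can be cut into $k$ similar
copies of themselves of arbitrary sizes?
\end{question}

\begin{question}
How fast can the number of sides of a polygonal $k$-reptile grow with $k$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Albert_Lawrence}
M. Albert and J. Lawrence,
\emph{A proof of Ehrenfeucht's conjecture},
Theoret. Comput. Sci. {\bf 41} (1985), 121--123.

\bibitem{Bandt}
C. Bandt,
\emph{Self-similar sets 5. Integer matrices and fractal tilings of ${\mathbb R}^n$},
Proc. Amer. Math. Soc. {\bf 112} (1991), 549--562.

\bibitem{Bandt_Gelbrich}
C. Bandt and G. Gelbrich,
\emph{Classification of self-affine lattice tilings},
J. London Math. Soc. (2) {\bf 50} (1994), 581--593.

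\bibitem{Bandt_Graf}
C. Bandt and S. Graf,
\emph{Self-similar sets 7. A characterization of self-similar fractals with positive Hausdorff measure},
Proc. Amer. Math. Soc. {\bf 114} (1992), 995--1001.

\bibitem{BMT}
C. Bandt, D. Mekhontsev and A. Tetenov,
\emph{A single fractal pinwheel tile},
Proc. Amer. Math. Soc. {\bf 146} (2018), 1271--1285.

\bibitem{Bandt_Rao}
C. Bandt and H. Rao,
\emph{Topology and separation of self-similar fractals in the plane},
Nonlinearity {\bf 20} (2007), 1463--1474.

\bibitem{BCR}
J. Bochnak, M. Coste and M.-F. Roy,
\emph{Real algebraic geometry}, Springer, 1998.

\bibitem{Calegari_Walker}
D. Calegari and A. Walker,
\emph{Laminations and external angles for similarity pairs},
preprint (2026), arXiv:2608.12774.

\bibitem{Evans_Gariepy}
L. Evans and R. Gariepy,
\emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{Fine_Wilf}
N. Fine and H. Wilf,
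\emph{Uniqueness theorems for periodic functions},
Proc. Amer. Math. Soc. {\bf 16} (1965), 109--114.

\bibitem{Gelbrich}
G. Gelbrich,
\emph{Crystallographic reptiles},
Geom. Dedicata {\bf 51} (1994), 235--256.

\bibitem{Golomb}
S. Golomb,
\emph{Replicating figures in the plane},
Math. Gaz. {\bf 48} (1964), 403--412.

\bibitem{Guba}
V. Guba,
\emph{Equivalence of infinite systems of equations in free groups and semigroups to finite subsystems},
Mat. Zametki {\bf 40} (1986), 321--324.

\bibitem{Hofbauer}
F. Hofbauer,
\emph{On intrinsic ergodicity of piecewise monotonic transformations with positive entropy},
Israel J. Math. {\bf 34} (1979), 213--237.

\bibitem{Kenyon_rigidity}
R. Kenyon,
\emph{Rigidity of planar tilings},
Invent. Math. {\bf 107} (1992), 637--651.

\bibitem{Kenyon_replicating}
R. Kenyon,
\emph{Self-replicating tilings},
in Symbolic dynamics and its applications, Contemp. Math. {\bf 135} (1992), 239--263.

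\bibitem{Kenyon_similarity}
R. Kenyon,
\emph{Inflationary tilings with a similarity structure},
Comment. Math. Helv. {\bf 69} (1994), 169--198.

\bibitem{NSVW}
S.-M. Ngai, V. Sirvent, J. Veerman and Y. Wang,
\emph{On 2-reptiles in the plane},
Geom. Dedicata {\bf 82} (2000), 325--344.

\bibitem{Radin}
C. Radin,
\emph{The pinwheel tilings of the plane},
Ann. of Math. (2) {\bf 139} (1994), 661--702.

\bibitem{Thurston}
W. Thurston,
\emph{Groups, tilings and finite state automata},
AMS Colloquium Lecture Notes, 1989.

\bibitem{Wang}
H.-C. Wang,
\emph{Topics on totally discontinuous groups},
in Symmetric spaces, Dekker, 1972, 459--487.

\end{thebibliography}

\end{document}
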